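\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathscr D}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{\bf A Short Proof of the Semigroup Characterizations of the
Curvature-Dimension Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F.-Y. Wang characterized the curvature-dimension condition of a diffusion
operator by six inequalities for its semigroup. A simpler proof of this theorem
is given. Its difficult implication, which starts from a log-Harnack inequality
with a time change, is replaced by a linearization at a fixed time. The
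linearized inequality is exactly the dimensional reverse Poincar\'e inequality.
\end{abstract}

\section{Introduction}

Consider the operator $L=\Delta+Z$ on a connected complete Riemannian manifold
$M$ of dimension $d$, where $Z$ is a vector field of class $C^1$. The boundary
$\partial M$ is either empty or convex. We write $\rho$ for the distance and $N$
for the inward unit normal; conditions involving $N$ are void when
$\partial M=\emptyset$. Let $P_t$ be the semigroup of the $L$-diffusion,
reflected at $\partial M$ and killed at its explosion time, so that $P_t1\le1$.

For $K\in\R$ and $n\in[d,\infty)$, the curvature-dimension condition of Bakry
and \'Emery \cite{BE} reads
\begin{equation}\label{CD}
\Gamma_2(f):=\frac12L|\nabla f|^2-\ip{\nabla Lf}{\nabla f}
\ge-K|\nabla f|^2+\frac1n(Lf)^2,\qquad f\in C^\infty(M).
\end{equation}
We recall its tensor form. Put $\Ric_Z(U,U)=\Ric(U,U)-\ip{\nabla_UZ}{U}$.
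Bochner's formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{B}
\Gamma_2(f)=\|\Hess_f\|^2+\Ric_Z(\nabla f,\nabla f),\qquad
\|\Hess_f\|^2+\frac{(Zf)^2}{n-d}\ge\frac{(Lf)^2}{n}.
\end{equation}
The inequality is an equality where $\Hess_f$ is $Zf/(n-d)$ times the metric.
Since the gradient and the Hessian at a point can be prescribed freely,
\eqref{CD} is equivalent to
\begin{equation}\label{CD'}
\Ric_Z(U,U)\ge-K|U|^2+\frac{\ip ZU^2}{n-d},\qquad U\in TM.
\end{equation}
For $n=d$ we read $c/(n-d)$ as $0$ if $c=0$ and as $+\infty$ if $c>0$. In that
case both conditions say that $Z=0$ and $\Ric\ge-K$; for \eqref{CD}, test with
Hessians that are arbitrary multiples of the metric.

Semigroup descriptions of curvature bounds go back to \cite{BE} and are surveyed
in \cite{L,W14}. A gradient estimate involving the dimension was studied by
Bakry and Ledoux \cite{BL}, and the dimension-free log-Harnack inequality was
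shown in \cite{W10} to characterize $\Ric_Z\ge-K$. For finite $n$, Wang
\cite[Theorem 1.1]{W11} proved the theorem below. The purpose of this note is to
simplify its proof.

Let $\D_0=\{f\in C_0^\infty(M):Nf=0\}$. Coefficients at $K=0$ are defined by
continuity, and the quotient under the integral in (5) is $0$ where its
denominator vanishes.

\begin{thm}[Wang \cite{W11}]\label{T}
Condition \eqref{CD} and the following six assertions are all equivalent. In
$(1)$--$(5)$ the inequality is required for every $f\in\D_0$ and $t\ge0$.
\begin{enumerate}
\item[$(1)$] $\displaystyle|\nabla P_tf|^2\le\e^{2Kt}P_t|\nabla f|^2
-\frac2n\int_0^t\e^{2Ks}P_s(P_{t-s}Lf)^2\dd s$.
\item[$(2)$] $\displaystyle|\nabla P_tf|^2\le\e^{2Kt}P_t|\nabla f|^2
-\frac{\e^{2Kt}-1}{Kn}(P_tLf)^2$.
\item[$(3)$] $\displaystyle P_tf^2-(P_tf)^2\le\frac{\e^{2Kt}-1}{K}P_t|\nabla f|^2
-\frac{\e^{2Kt}-1-2Kt}{K^2n}(P_tLf)^2$.
\item[$(4)$] $\displaystyle P_tf^2-(P_tf)^2\ge\frac{1-\e^{-2Kt}}{K}|\nabla P_tf|^2
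+\frac{\e^{-2Kt}-1+2Kt}{K^2n}(P_tLf)^2$.
\item[$(5)$] $\displaystyle\e^{Kt}P_t|\nabla f|\ge|\nabla P_tf|
+\frac1{n-d}\int_0^t\e^{Ks}P_s\frac{\ip Z{\nabla P_{t-s}f}^2}{|\nabla P_{t-s}f|}\dd s$.
\item[$(6)$] Whenever $t>0$, $x,y\in M$, $f$ is measurable with $\inf f>0$, and
$\varphi\in C^1([0,t])$ is increasing with $\varphi(0)=0$, $\varphi'(0)=1$,
\[
P_{\varphi(t)}\log f(y)\le\log P_tf(x)
+\frac{\rho(x,y)^2}{4\int_0^t\e^{-2K\varphi(s)}\dd s}
+\frac{Kn}4\int_0^t\frac{(\varphi'(s)-1)^2}{1-\e^{-2K\varphi(s)}}\dd s.
\]
\end{enumerate}
\end{thm}

The difficulty in \cite{W11} is to recover \eqref{CD} from (6), and we know of
no proof of this implication other than the one given there. That proof expands
$P_{\varphi(t)}\log f$ and $\log P_tf$ to second order in $t$, the latter along
a geodesic, by means of formulas from \cite{W10} which contain $L^2f$. The
unwanted nonlinear terms are then removed by a second limit, in which $f$ is
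replaced by $f+m$ and $m\to\infty$.

We avoid this computation altogether. Keep $t$ fixed, apply (6) to
$\e^{\eps f}$, and move both $y$ and $\varphi$ by an amount of order $\eps$. The
terms of order $\eps^2$ are precisely (4). Only the first derivatives of $P_tf$
enter, and no curvature appears. Thus (6) at a single time already implies (4)
at that time. This also makes a separate proof of (4) unnecessary, and the
remaining converses all follow from one short-time expansion.

The closest earlier argument is due to Arnaudon, Thalmaier and Wang
\cite[\S2.2]{ATW}, who linearized a one-time log-Harnack inequality in the space
variable to bound $|\nabla P_tf|^2$ by the variance. What we add is the
perturbation of $\varphi$, which produces the dimensional term with its exact
constant. Kuwada \cite{Ku} treated the dimensional term in (2) as a time
derivative in his duality with Wasserstein estimates. The other steps are not
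new in substance. The forward implications are the interpolation arguments of
\cite{BE,BL,W11}, and the expansion of the variance is the standard one,
arranged here so that $L^2f$, which need not exist for $Z\in C^1$, is not used.

\section{Proofs}

We treat the boundary and the non-compact case throughout. For this we use three
standard facts about the semigroup, none of which involves $n$.

\smallskip\noindent
{\bf(R)} \emph{Local parabolic regularity} (see \cite[Chapter IV]{LSU} and
\cite[\S3.1]{W14}). For bounded measurable $f$, the map $t\mapsto P_tf$ is
smooth from $(0,\infty)$ to $W^{3,p}_{\rm loc}(M)\cap C^2(M)$ for all
$p<\infty$, with local bounds proportional to $\|f\|_\infty$, and
$\partial_tP_tf=LP_tf$, $NP_tf=0$. If $f\in C_b^1(M)$ and $Nf=0$, then $P_tf$
and $\nabla P_tf$ are continuous on $[0,\infty)\times M$.

\smallskip\noindent
{\bf(I)} \emph{It\^o's formula} (see \cite[\S2.10]{Kr} for Sobolev functions).
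Even if the diffusion explodes,
\begin{equation}\label{Dy}
P_tf=f+\int_0^tP_sLf\dd s,\qquad f\in\D_0.
\end{equation}
Now suppose $P_t1=1$. Let $w\in C_b([0,t]\times M)$ have one time derivative and
two space derivatives in $L^p_{\rm loc}((0,t)\times M)$ for all $p<\infty$. If
$Nw\ge0$ and $(\partial_s+L)w\ge g$ a.e., with $g$ continuous and bounded below,
then stopping on compact sets and passing to the limit gives
\[
P_tw_t\ge w_0+\int_0^tP_sg_s\dd s.
\]

\noindent
{\bf(L)} \emph{Lipschitz bound} (see \cite[\S1 and Theorem 1.1]{W13} or
\cite[\S3.3]{W14}). If $\Ric_Z\ge-K$, then $P_t1=1$ and
$\|\nabla P_tf\|_\infty\le\e^{Kt}\|\nabla f\|_\infty$ for $f\in C_b^1(M)$. We
need the last estimate only to know that gradients stay bounded, which is
automatic for compact $M$.

\smallskip
Let $\D\supset\D_0$ consist of the $f\in C^2(M)$ with $Nf=0$ for which $f$,
$|\nabla f|$ and $Lf$ are bounded. Assume \eqref{CD}, so that (L) applies. Then
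(I) with $w=\pm f$ extends \eqref{Dy} to $\D$. Hence $LP_tf=P_tLf$ on $\D$, and
$P_t\D\subset\D$. Also $\log f\in\D$ if $f\in\D$ and $\inf f>0$. Finally, we
abbreviate
\[
a(s)=\e^{-2Ks},\qquad b(s)=\frac{1-\e^{-2Ks}}{Kn},
\]
and note that $b(s)/s$ extends to a positive continuous function on
$[0,\infty)$.

\begin{proof}[Proof of Theorem \ref{T}]
We show that \eqref{CD} gives (1), (2), (3), (5) and (6), that (6) gives (4),
and that each of (2)--(5) gives \eqref{CD}. This is enough, because (1) implies
(2) through the inequality $P_s(P_{t-s}Lf)^2\ge(P_tLf)^2$.

\paragraph{\eqref{CD} implies (1), (2) and (5).}
Let $f\in\D$ and $u_s=\e^{Ks}P_{t-s}f$. By \eqref{B} and \eqref{CD'}, almost
everywhere
\begin{equation}\label{M}
\frac12(\partial_s+L)|\nabla u|^2=\Gamma_2(u)+K|\nabla u|^2
\ge\|\Hess_u\|^2+\frac{(Zu)^2}{n-d}\ge\frac{(Lu)^2}n.
\end{equation}
On the boundary $Nu=0$, so $N|\nabla u|^2=-2\ip{\nabla_{\nabla u}N}{\nabla u}\ge0$
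by convexity. Thus (I) with $w=|\nabla u|^2$ yields (1), and hence (2), for all
$f\in\D$.

Next take $w=(\eps+|\nabla u|^2)^{1/2}$ with $\eps>0$. Then $Nw\ge0$ and
$|\nabla w|\le\|\Hess_u\|$, so by \eqref{M}
\[
w\,(\partial_s+L)w=\frac12(\partial_s+L)|\nabla u|^2-|\nabla w|^2
\ge\frac{(Zu)^2}{n-d}.
\]
Divide by $w$, apply (I) and let $\eps\downarrow0$. Monotone convergence gives
(5).

\paragraph{\eqref{CD} implies (3).}
Apply (I) to $w_s=-(P_{t-s}f)^2$, for which
$(\partial_s+L)w=-2|\nabla P_{t-s}f|^2$. Together with (2) and Jensen's
inequality, this gives
\begin{align*}
P_tf^2-(P_tf)^2&\le2\int_0^tP_{t-s}|\nabla P_sf|^2\dd s\\
&\le2\int_0^t\Big\{\e^{2Ks}P_t|\nabla f|^2
-\frac{\e^{2Ks}-1}{Kn}(P_tLf)^2\Big\}\dd s,
\end{align*}
which is (3).

\paragraph{\eqref{CD} implies (6).}
By truncation we may take $f$ bounded. The measures $P_t(x,\cdot)$ and
$P_{\varphi(t)}(y,\cdot)$ do not charge $\partial M$, so almost everywhere for
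both, $f$ is a limit of functions in $\R+C_0^\infty(M\setminus\partial M)$ with
values in $[\inf f,\sup f]$. We may therefore assume $f\in\D$. Then
$g_s=\log P_{t-s}f$ belongs to $\D$, and
$\partial_sg_s=-Lg_s-|\nabla g_s|^2$ is bounded and continuous.

Join $x$ to $y$ by a curve $\gamma:[0,t]\to M$ of length $\ell$, with speed
$|\dot\gamma_s|=\ell\,a(\varphi(s))/\int_0^ta(\varphi)$. By (R), the function
$F(s)=P_{\varphi(s)}g_s(\gamma_s)$ is continuous on $[0,t]$ and $C^1$ on
$(0,t)$. Put $v=\nabla P_{\varphi(s)}g_s(\gamma_s)$ and
$\lambda=P_{\varphi(s)}Lg_s(\gamma_s)$. Inequality (2) for $g_s$ says that
$P_{\varphi}|\nabla g_s|^2(\gamma_s)\ge a(\varphi)|v|^2+b(\varphi)\lambda^2$.
Hence
\[
F'=\ip{\dot\gamma}v+(\varphi'-1)\lambda-P_\varphi|\nabla g_s|^2(\gamma_s)
\le\frac{|\dot\gamma|^2}{4a(\varphi)}+\frac{(\varphi'-1)^2}{4b(\varphi)}.
\]
Integrating over $[0,t]$ and letting $\ell\downarrow\rho(x,y)$, we obtain
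\begin{equation}\label{H}
P_{\varphi(t)}\log f(y)-\log P_tf(x)\le
\frac{\rho(x,y)^2}{4\int_0^ta(\varphi)}
+\int_0^t\frac{(\varphi'-1)^2}{4b(\varphi)},
\end{equation}
and this is (6).

\paragraph{(6) implies (4).}
Fix $t>0$, $f\in\D_0$ and $x\notin\partial M$, and set
\[
v=\nabla P_tf(x),\quad\lambda=P_tLf(x),\quad
A=\int_0^ta,\quad B=\int_0^tb,\quad Q=A|v|^2+B\lambda^2.
\]
In this notation (4) at $x$ reads $2Q\le P_tf^2(x)-(P_tf(x))^2$. For small
$\eps>0$, apply \eqref{H} to $\e^{\eps f}$ with
\[
y=\exp_x(2\eps Av),\qquad\varphi(s)=s+2\eps\lambda\int_0^sb.
\]
This $\varphi$ is increasing, and $\varphi'(0)=1$ because $b(0)=0$. As
$\eps\to0$, we have $\varphi(s)/s\to1$, and so $b(\varphi(s))/b(s)\to1$,
uniformly on $(0,t]$. The right side of \eqref{H} is therefore
$\eps^2Q+o(\eps^2)$. On the left, the differentiability of
$(r,z)\mapsto P_rf(z)$ at $(t,x)$ and the bound $P_t1\le1$ give
\begin{align*}
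\eps P_{\varphi(t)}f(y)&=\eps P_tf(x)+2\eps^2Q+o(\eps^2),\\
\log P_t\e^{\eps f}(x)&\le\eps P_tf(x)
+\frac{\eps^2}2\big\{P_tf^2-(P_tf)^2\big\}(x)+o(\eps^2).
\end{align*}
Comparing the terms of order $\eps^2$, we get
$2Q-\frac12\{P_tf^2-(P_tf)^2\}(x)\le Q$, as required. Boundary points follow by
continuity.

\paragraph{Each of (2), (3), (4), (5) implies \eqref{CD}.}
Condition \eqref{CD} is local, continuous in the point, and unchanged when a
constant is added to $f$. So it suffices to check it at $x\notin\partial M$ for
$f\in C_0^\infty(M\setminus\partial M)$ with $f(x)=0$. Below, everything is
evaluated at $x$. Put $\alpha=L|\nabla f|^2$ and
$\beta=2\ip{\nabla f}{\nabla Lf}$. Then, as $t\downarrow0$,
\begin{equation}\label{E}
\begin{split}
P_t|\nabla f|^2&=|\nabla f|^2+\alpha t+o(t),\\
|\nabla P_tf|^2&=|\nabla f|^2+\beta t+o(t),\\
P_tf^2-(P_tf)^2&=2t|\nabla f|^2+(\alpha+\beta)t^2+o(t^2).
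\end{split}
\end{equation}
The first two lines follow from \eqref{Dy} and (R). For the third, note that
$fLf$ has a second-order Taylor polynomial $q$ at $x$, because $f(x)=0$ and
$Lf\in C^1$, and that $Lq=(Lf)^2+\beta$ at $x$. For every $\delta>0$ we can
squeeze $fLf$ between two functions of $\D_0$ equal to
$q\pm\delta\rho(x,\cdot)^2$ near $x$. So \eqref{Dy} gives
$P_s(fLf)=s\{(Lf)^2+\beta\}+o(s)$, and then
\[
P_tf^2=2\int_0^tP_s\big(|\nabla f|^2+fLf\big)\dd s
=2t|\nabla f|^2+\{\alpha+\beta+(Lf)^2\}t^2+o(t^2).
\]
Subtracting $(P_tf)^2=t^2(Lf)^2+o(t^2)$ proves \eqref{E}.

Let $\kappa=2K|\nabla f|^2-\frac2n(Lf)^2$ and insert \eqref{E} into (2), (3) and
(4). The leading terms cancel, and the next ones give, respectively,
\[
\beta\le\alpha+\kappa,\qquad
\alpha+\beta\le2\alpha+\kappa,\qquad
\alpha+\beta\ge2\beta-\kappa.
\]
Each of these is \eqref{CD}, since $\alpha-\beta=2\Gamma_2(f)$.

For (5), take a unit vector $U\in T_xM$ and choose $f$ with $\nabla f=U$ and
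$\Hess_f=0$ at $x$. The quotient under the integral is nonnegative and, by (R),
jointly continuous in $t-s$ and the point. The integral is thus at least
$t\ip ZU^2+o(t)$. Since $P_t|\nabla f|\le(P_t|\nabla f|^2)^{1/2}$, the terms of
order $t$ in (5) give, by \eqref{E} and \eqref{B},
\[
\frac{\ip ZU^2}{n-d}\le K+\frac{\alpha-\beta}2=K+\Ric_Z(U,U).
\]
This is \eqref{CD'} at interior points, and hence everywhere.
\end{proof}

The same proof applies to $n=\infty$, if one sets $1/n=0$ and states (6) only
for $\varphi(s)=s$, without its last term.

\end{document}
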